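\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\FL}{\mathrm{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TJ}{$(\mathrm{T}_\vee)$}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Tensor products with modular lattices]
{Tensor products with modular lattices:\\ amenability is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bV$ be a variety of lattices. A finite lattice $A$ is
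\emph{$\bV$-amenable} if the tensor product $A\otimes L$ is a lattice for
each $L\in\bV$ with zero. For the variety of all lattices, G.~Gr\"atzer and
F.~Wehrung characterized this property by the easily tested condition \TJ.
They asked whether $\bV$-amenability is always decidable, and called for a
combinatorial characterization in the case of the variety $\bM$ of modular
lattices. They also conjectured that $\bM$ and the variety $\bA$ of
Arguesian lattices have the same finite amenable lattices.

We prove that \emph{$\bM$-amenability of finite lattices is undecidable, in
fact $\Sigma^0_1$-complete, even for lattices known to be $\bA$-amenable}.
So there is no effective characterization, and the conjecture is false. It
is already undecidable whether $A\otimes\FL_{\bM}(5)$ is a lattice. We also
find continuum many varieties of Arguesian lattices with pairwise distinct
classes of finite amenable lattices.
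\end{abstract}

\maketitle

\section{Introduction}

Two lattices with zero, $A$ and $L$, have a tensor product $A\otimes L$ in
the category of $\{\vee,0\}$-semilattices. It may fail to be a lattice. For
a variety $\bV$ of lattices, $A$ is called \emph{$\bV$-amenable} if
$A\otimes L$ is a lattice whenever $L\in\bV$ has a zero. We write
$\mathbf L$, $\bM$, and $\bA$ for the varieties of all, all modular, and all
Arguesian lattices, and $\FL_{\bV}(n)$ for the free lattice in $\bV$ on $n$
generators.

The main theorem of G.~Gr\"atzer and F.~Wehrung \cite{GW} deals with
$\bV=\mathbf L$. For finite $A$, it says that $\mathbf L$-amenability can be
tested on the single product $A\otimes\FL_{\mathbf L}(3)$, and that it
amounts to the condition \TJ: the join-dependency relation of $A$ has no
cycle.

The modular case is different. The lattice $M_3$ fails \TJ, yet it is
$\bM$-amenable by R.\,W. Quackenbush \cite{Qu}, while $M_4$ is not
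$\bM$-amenable \cite{GWM3}. Of the five problems in \cite{GW}, the first,
second, and fifth were solved by Wehrung \cite{We}; in particular, he showed
that every $\mathbf L$-amenable lattice is locally finite. The other two
concern the extension of the main theorem to varieties. Problem~3 asks
whether, for a variety $\bV$, the finite $\bV$-amenable lattices form a
decidable class; it comes with a request for a combinatorial description in
the case $\bV=\bM$. Problem~4 asks for a proof that a finite lattice is
$\bM$-amenable if{f} it is $\bA$-amenable.

We settle both problems in the negative. Our main result (see
Theorem~\ref{T:main}) is the following.

\medskip

{\itshape From a finitely presented group $G$ and a word $\bw$ in its
generators, one can effectively construct a finite $\bA$-amenable lattice
$A$ for which the following conditions are equivalent:
\begin{enumerate}
\item $\bw=1$ in $G$.
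\item $A$ is $\bM$-amenable.
\item $A\otimes\FL_{\bM}(5)$ is a lattice.
\end{enumerate}}

\medskip

The finite $\bM$-amenable lattices are recursively enumerable, so this
determines the complexity of their class exactly. It also shows that a
failure of $\bM$-amenability cannot always be witnessed by a lattice of
subspaces, contrary to an expectation expressed in \cite{GW}.

The way in which we encode groups goes back to R.~Freese's proof \cite{Fr}
that $\FL_{\bM}(5)$ has an unsolvable word problem; see also C.~Herrmann's
account in \cite{He24}. Freese glues two projective geometries along an
interval of length two, so that integers of one coordinate ring turn into
prescribed elements of the other. These elements survive when the frames are
reduced, which allows relations to be imposed on them.

Freese's theorem does not apply to our problem as it stands, since a finite
lattice $A$ can only impose conditions of the form
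$x_1\wedge\dots\wedge x_k\leq x$ on elements of $L$. The new step is to make
such conditions test an identity. We do this for identities in which
\emph{every join is direct}, by placing the computation of the identity in a
feedback loop. If the identity holds, the loop stops after one round. If it
fails in one of our models, the loop runs arbitrarily long.

Sections~\ref{S:tensor} and~\ref{S:frames} collect what we need about tensor
products and frames. The feedback loop is built in Section~\ref{S:circuits}.
In Section~\ref{S:equations} we express ring equations by direct joins, and
in Section~\ref{S:Arg} we examine the effect of the Arguesian law. The
models are constructed in Section~\ref{S:gluing}, and the theorems are
proved in Section~\ref{S:main}. Section~\ref{S:discussion} lists what
remains open.

\section{Tensor products}\label{S:tensor}

In lattice computations we write $xy$ for $x\wedge y$.

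\subsection{Bi-ideals}
We use the following description from \cite[Section~2]{GW}. Let $A$ and $L$
be lattices with zero. A \emph{bi-ideal} is a hereditary subset of
$A\times L$ that contains $(A\times\{0\})\cup(\{0\}\times L)$ and is closed
under joins of pairs that agree in one coordinate. The \emph{pure tensor}
$a\otimes b$ is the least bi-ideal containing $\langle a,b\rangle$, and
$A\otimes L$ consists of the finite joins of pure tensors in the lattice of
bi-ideals. By \cite[Theorem~3]{GW}, \emph{for finite $A$, the semilattice
$A\otimes L$ is a lattice if{f} each of its elements is a finite union of
pure tensors}.

\subsection{Rules and adjustments}
It is convenient to break the adjustment sequences of \cite{GW} into single
steps. A \emph{system} $\Sigma$ consists of a finite nonempty set $X$ of
\emph{variables} and a set of \emph{rules} $S\to x$, where
$\varnothing\neq S\subseteq X$ and $x\in X$. A subset $C$ of $X$ is
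\emph{closed} if $S\subseteq C$ implies $x\in C$, for each rule $S\to x$.
The closed sets form a finite lattice $A(\Sigma)$ with zero $\varnothing$.
Every nontrivial finite lattice $A$ arises in this way: take $X=A-\{0\}$ and
the rules $\{a,b\}\to c$ for $c\leq a\vee b$.

A map $\xi\colon X\to L$ \emph{satisfies} $S\to x$ if
$\bigwedge\xi[S]\leq\xi(x)$. To \emph{adjust} $\xi$ by this rule is to
replace $\xi(x)$ with $\xi(x)\vee\bigwedge\xi[S]$. A finite sequence of
rules \emph{closes} $\xi$ if the successive adjustments produce a map
satisfying all the rules. Adjustments are isotone and commute with lattice
homomorphisms.

\begin{lemma}\label{L:close}
Let $L$ be a lattice with zero. Then $A(\Sigma)\otimes L$ is a lattice if{f}
every map $X\to L$ is closed by some finite sequence of rules.
\end{lemma}

\begin{proof}
Let $\bar x$ be the least closed set containing $x$. Every element of
$A(\Sigma)\otimes L$ has the form
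$H(\xi)=\bigvee_{x\in X}\bar x\otimes\xi(x)$. For nonempty $S\subseteq X$,
the bi-ideal $H(\xi)$ contains
$\langle\bigvee_{s\in S}\bar s,\bigwedge\xi[S]\rangle$. Hence adjustments do
not change $H(\xi)$.

Put $\xi_0=\xi$, and obtain $\xi_{k+1}$ from $\xi_k$ by adjusting once by
each rule. Let $I(x)$ be the ideal generated by the chain of all $\xi_k(x)$.
For each $b\in L$, the set $\{x\mid b\in I(x)\}$ is closed. So the right
side of
\[
 H(\xi)=\{\langle C,b\rangle\mid b\in I(x)\text{ for all }x\in C\}
\]
is a bi-ideal containing $H(\xi)$. Equality holds because $H(\xi_k)=H(\xi)$
for all $k$.

If $\xi$ satisfies all the rules, this shows that $H(\xi)$ is the union of
the pure tensors $C\otimes\bigwedge\xi[C]$, for $C\neq\varnothing$. This
proves sufficiency. Conversely, if $H(\xi)$ is a finite union of pure
tensors, then each ideal $I(x)=\{b\mid\langle\bar x,b\rangle\in H(\xi)\}$ is
principal. So $\xi_{k+1}=\xi_k$ for some $k$, and $\xi_k$ satisfies all the
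rules.
\end{proof}

The assertion that a given sequence closes all maps $X\to L$ is a finite
conjunction of identities in $L$. Applying Lemma~\ref{L:close} to the
inclusion of $X$ in the free lattice $\FL_{\bV}(X)$, we get:

\begin{corollary}\label{C:re}
The lattice $A(\Sigma)$ is $\bV$-amenable if{f} a single sequence of rules
closes all maps from $X$ to members of $\bV$. In particular, the class of
finite $\bM$-amenable lattices is recursively enumerable.
\end{corollary}

\section{Frames}\label{S:frames}

In this section we work in a modular lattice.

\subsection{Restrictions}
A \emph{preframe of order $n+1$ over $o$} is a family
$\Phi=(e_0,\dots,e_n;c_1,\dots,c_n)$ such that
\[
 e_i\wedge\bigvee_{j\neq i}e_j=o\quad(0\leq i\leq n),\qquad
 c_ie_0=c_ie_i=o\quad(1\leq i\leq n).
\]
It is a \emph{frame} if, in addition,
$e_0\vee c_i=e_i\vee c_i=e_0\vee e_i$ for $1\leq i\leq n$. For a preframe
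$\Phi$, put
\[
 \kappa(\Phi)=e_0\wedge\bigwedge_{i=1}^n(e_i\vee c_i).
\]
For $w\in[o,\kappa(\Phi)]$, define the \emph{restriction} $\Phi^w$ by
\[
 e_0^w=w,\qquad e_i^w=e_i(w\vee c_i),\qquad c_i^w=c_i(w\vee e_i).
\]
\emph{Then $\Phi^w$ is a frame over $o$.} Indeed, it is clearly a preframe.
By modularity, $w\vee e_i^w$ and $w\vee c_i^w$ both equal
$(w\vee e_i)(w\vee c_i)$. So does
$e_i^w\vee c_i^w=(e_i\vee c_i)(w\vee e_i)(w\vee c_i)$, because
$w\leq e_i\vee c_i$.

\subsection{The coordinate ring}
For a frame $\Phi$ of order at least three, let $\RR(\Phi)$ be the set of
complements of $e_1$ in $[o,e_0\vee e_1]$. By modularity,
\begin{equation}\label{E:compl}
 x\in\RR(\Phi),\quad x\leq y,\quad ye_1=o
 \qquad\text{imply}\qquad x=y(e_0\vee e_1).
\end{equation}
Put $c_{12}=(c_1\vee c_2)(e_1\vee e_2)$ and, for $x,y\in\RR(\Phi)$,
\begin{align*}
 x\oplus y&=\bigl((x\vee c_2)(e_1\vee e_2)\vee
   (y\vee e_2)(e_1\vee c_2)\bigr)(e_0\vee e_1),\\
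 x\odot y&=\bigl((x\vee c_{12})(e_0\vee e_2)\vee
   (y\vee c_2)(e_1\vee e_2)\bigr)(e_0\vee e_1).
\end{align*}
We shall use J.~von Neumann's theorem \cite{vN}, in its form for arbitrary
modular lattices (see B.~Artmann \cite{Ar} and Freese \cite{Fr}):

\begin{proposition}\label{P:ring}
If $\Phi$ is a frame of order at least four in a modular lattice, then
$\langle\RR(\Phi);\oplus,\odot\rangle$ is an associative ring with zero
$e_0$ and unit $c_1$.
\end{proposition}

Since $e_0c_1=o$, this ring is trivial only if $e_0=o$.

Let $\Sub M$ denote the lattice of submodules of a left module $M$. For a
ring $R$ and a basis $\eps_0,\dots,\eps_n$ of $R^{n+1}$, where $n\geq2$, the
\emph{standard frame} is given by $e_i=R\eps_i$ and $c_i=R(\eps_0-\eps_i)$.
For this frame, $\mu\mapsto R(\eps_0-\mu\eps_1)$ is an isomorphism of $R$
onto $\RR(\Phi)$. For any frame of subspaces of a vector space, $\RR(\Phi)$
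is the ring of linear endomorphisms of $e_0/o$, acting on the right.

\begin{lemma}\label{L:direct}
Let $\Phi$ be a frame of order at least three, and let $x,y\in\RR(\Phi)$.
Then $x\oplus y\in\RR(\Phi)$. Moreover, in each join occurring in the
formulas for $c_{12}$, $x\oplus y$, and $x\odot y$, the two joinands meet
in $o$.
\end{lemma}

\begin{proof}
The independence of the $e_i$ gives
\[
 c_2(e_0\vee e_1)=c_2(e_1\vee e_2)=c_1(e_0\vee e_2)=x(e_1\vee e_2)=o.
\]
Together with independence itself, this takes care of all joins but the two
outer ones. Put $q_0=(x\vee c_2)(e_1\vee e_2)$ and
$q_1=(y\vee e_2)(e_1\vee c_2)$. Then
\[
 q_0q_1\leq q_1(e_1\vee e_2)=(y\vee e_2)e_1=ye_1=o.
\]
The meet of the outer joinands of $x\odot y$ lies below
$(x\vee c_{12})e_2=c_{12}e_2=c_2e_2=o$.

Finally, $(q_0\vee q_1)e_1=(q_0\vee q_1(e_1\vee e_2))e_1=q_0e_1=xe_1=o$.
Since $q_0\vee e_1=e_1\vee e_2$ and $q_1\vee e_1=e_1\vee c_2$, we also have
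$q_0\vee q_1\vee e_1\geq e_0$. Hence $x\oplus y\in\RR(\Phi)$.
\end{proof}

\section{Circuits and their lattices}\label{S:circuits}

Fix a set of nine symbols, called \emph{nodes}, and a subset of it:
\[
 N=\{p,a_1,a_2,a_3,a_4,b_1,b_2,b_3,b_4\},\qquad
 N'=\{p,a_1,b_1,a_4,b_4\}.
\]
A \emph{star} in a lattice $L$ is a map $\sigma\colon N\to L$ such that
\[
 \sigma(p)\sigma(a_i)=\sigma(p)\sigma(b_i)=\sigma(a_i)\sigma(b_i)
 \qquad(1\leq i\leq4).
\]
In the terminology of \cite{GWM3}, it consists of four balanced triples with
a common entry.

\begin{definition}
A \emph{circuit} is a finite sequence of new symbols, called \emph{gates},
together with the following data.
\begin{enumerate}
\item Each gate $g$ has a \emph{base} $B_g\in\{N',N\}$.
\item Each gate $g$ has two nonempty \emph{input sets} $S_g^1$ and $S_g^2$.
Their members are nodes in $B_g$, or earlier gates whose base is contained
in $B_g$.
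\item There is a nonempty \emph{output set} $T$ of nodes and gates.
\end{enumerate}
We extend a star $\sigma$ to the gates, and define its \emph{output}, by
\[
 \sigma(g)=\bigwedge\sigma[S_g^1]\vee\bigwedge\sigma[S_g^2],\qquad
 z(\sigma)=\bigwedge\sigma[T].
\]
The circuit is \emph{direct} if
$\bigwedge\sigma[S_g^1\cup S_g^2]=\bigwedge\sigma[B_g]$ for every gate $g$
and every star $\sigma$ in a modular lattice. It \emph{vanishes} in $L$ if
$z(\sigma)=\bigwedge\sigma[N]$ for every star $\sigma$ in $L$.
\end{definition}

We associate a system $\Sigma$ with a circuit. Its variables are the nodes,
a copy $n^\circ$ of each node $n$, the gates, and three more symbols $u$,
$d$, $d'$. For a gate $g$, put $g^\circ=g$; for a set $S$ of nodes and
gates, put $S^\circ=\{x^\circ\mid x\in S\}$. The rules are:
\begin{itemize}
\item[(R1)] $\{n^\circ\}\to n$ for $n\in N$, and $\{g\}\to n$ for each gate
$g$ and $n\in B_g$;
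\item[(R2)] $\{a_i,b_i\}\to p$, $\{p,b_i\}\to a_i$, and $\{p,a_i\}\to b_i$,
for $1\leq i\leq 4$;
\item[(R3)] $B_g\cup(S_g^k)^\circ\to g$, for each gate $g$ and $k=1,2$;
\item[(R4)] $N\cup T^\circ\cup\{d\}\to u$;
\item[(R5)] $\{u,d'\}\to p$.
\end{itemize}
The last two rules feed the output back into the nodes.

\begin{proposition}\label{P:stop}
For a direct circuit, there is a sequence of rules of $\Sigma$ that closes
every map into every modular lattice in which the circuit vanishes.
\end{proposition}

\begin{proof}
By a \emph{round} we mean the following sequence of adjustments. First use
all the rules $\{a_i,b_i\}\to p$. Next, for each $i$, use $\{p,b_i\}\to a_i$
and then $\{p,a_i\}\to b_i$. Finally use the rules (R3), in the order of the
gates.

After a round, (R3) clearly holds. So does (R2): if $ab\leq p$,
$a'=a\vee pb$, and $b'=b\vee pa'$ in a modular lattice, then
$a'b=ab\vee pb=pb\leq pa'$, whence
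\[
 a'b'=a'b\vee pa'=pa'\qquad\text{and}\qquad pb'=pb\vee pa'=pa'.
\]
A round also preserves (R1), since whatever is joined to the value of a gate
lies below the values of the nodes in its base.

Start with any map. Adjust it by the rules (R1), perform a round, and call
the result $\xi$. Then adjust by (R4) and (R5), perform a second round, and
call the result $\eta$. The map $\xi$ satisfies (R1)--(R3), and $\eta$
satisfies (R1)--(R3) and (R5). We have to show that $\eta$ satisfies (R4).

Let $\sigma$ be the restriction of $\xi$ to $N$. It is a star; extend it to
the gates. For a node $n$, we have
$\eta(n^\circ)=\xi(n^\circ)\leq\sigma(n)$.

\begin{claim}
For every gate $g$, we have $\eta(g)\leq\sigma(g)$ and
$\eta(g)\wedge\bigwedge\sigma[B_g]\leq\xi(g)$.
\end{claim}

\begin{proof}[Proof of Claim]
We use induction along the circuit. Put $q=\bigwedge\sigma[B_g]$ and
$s_k=\bigwedge\eta[(S_g^k)^\circ]$. By (R1) and the definition of $\eta$,
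\[
 \xi(g)\leq q\qquad\text{and}\qquad\eta(g)\leq\xi(g)\vee s_1\vee s_2.
\]
By directness and the induction hypothesis,
$q\vee s_k\leq\bigwedge\sigma[S_g^k]$. This gives $\eta(g)\leq\sigma(g)$. By
directness again, it also gives $(q\vee s_1)(q\vee s_2)=q$. Thus
$s_1(q\vee s_2)=qs_1$ and $s_2(q\vee s_1)=qs_2$, and by modularity
\[
 q(s_1\vee s_2)=(q\vee s_1)(q\vee s_2)(s_1\vee s_2)
 =(q\vee s_1)(qs_1\vee s_2)=qs_1\vee qs_2.
\]
Each gate in $S_g^k$ has its base contained in $B_g$. So the induction
hypothesis yields $qs_k\leq\bigwedge\xi[B_g\cup(S_g^k)^\circ]$, which is
below $\xi(g)$ by (R3). Therefore
\[
 q\,\eta(g)\leq q(\xi(g)\vee s_1\vee s_2)
 =\xi(g)\vee qs_1\vee qs_2=\xi(g).\qedhere
\]
\end{proof}

Put $s=\bigwedge\eta[T^\circ]$. Since the circuit vanishes, the first part
of the Claim gives $s\leq z(\sigma)=\bigwedge\xi[N]$. The second part then
gives $s\leq\bigwedge\xi[T^\circ]$. As $\eta(d)=\xi(d)$, we conclude that
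\[
 s\,\eta(d)\leq\bigwedge\xi[N\cup T^\circ\cup\{d\}]\leq\eta(u).
\]
So $\eta$ satisfies (R4).
\end{proof}

\section{Circuits for ring equations}\label{S:equations}

Let $\EE$ be a finite set of equations $f_j=f'_j$, where the terms $f_j$ and
$f_j'$ are built from $0$, $1$, and unknowns $y_2,\dots,y_m$ by addition and
multiplication. We adapt Freese's method so as to obtain from $\EE$ a
\emph{direct} circuit.

\subsection{The two frames of a star}
Let $\sigma$ be a star in a modular lattice. We denote the values of the
nodes by the nodes themselves. Put
\[
 o=\bigwedge\sigma[N]=pa_1a_2a_3a_4,\qquad O=\bigwedge\sigma[N']=pa_1a_4,
\]
and define $\Phi=(e_0,\dots,e_3;c_1,c_2,c_3)$ by
\[
 e_0=a_1a_2a_3a_4,\qquad e_i=p\wedge\bigwedge_{j\neq i}a_j,\qquad
 c_i=b_i\wedge\bigwedge_{j\neq i}a_j\qquad(i=1,2,3),
\]
where $j$ ranges over $\{1,2,3,4\}$. Then $\Phi$ is a preframe over $o$.
Indeed, $p$ contains all the $e_j$ with $j\neq0$ and meets $e_0$ in $o$,
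while $a_i$ contains all the $e_j$ with $j\neq i$ and meets $e_i$ in $o$.
The equalities $c_ie_0=c_ie_i=o$ hold because $\sigma$ is a star. For the
same reasons,
\[
 E_0=a_1a_4,\quad E_1=pa_4,\quad E_2=pa_1,\quad C_1=b_1a_4,\quad C_2=b_4a_1
\]
form a preframe $\Psi$ of order three over $O$. With $h=a_2a_3$, we have
\begin{equation}\label{E:link}
 e_0=E_0h,\quad e_1=E_1h,\quad c_1=C_1h,\quad o=Oh,\quad
 e_2\leq O,\quad c_2O=o.
\end{equation}
Put
\[
 V=\kappa(\Psi),\qquad v=V\wedge\kappa(\Phi).
\]
For $w\in[o,v]$, both frames $\Phi^w$ and $\Psi^{w\vee O}$ are defined.

\begin{lemma}\label{L:transp}
Let $w\in[o,v]$ and $W=w\vee O$. Then $E_1^W=e_1^w\vee O$ and
$C_1^W=c_1^w\vee O$. The map $x\mapsto x\vee O$ is a bijection from
$\RR(\Phi^w)$ onto $\RR(\Psi^W)$, with inverse $Y\mapsto Yh$.
\end{lemma}

\begin{proof}
As $w\leq e_1^w\vee c_1$, we have
$E_1^W\leq E_1(e_1^w\vee C_1)=e_1^w\vee O$. The reverse inequality is clear,
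and $C_1^W$ is handled symmetrically. Since $w\vee e_1^w\leq h$ and $Oh=o$,
the two maps are mutually inverse isomorphisms between the intervals
$[o,w\vee e_1^w]$ and $[O,W\vee E_1^W]$. They match $e_1^w$ with $E_1^W$.
\end{proof}

\subsection{The circuit}
For $W\in[O,V]$, define the ``integers'' of the frame $\Psi^W$ by
$\Gamma_1^W=C_1^W$ and $\Gamma_{k+1}^W=\Gamma_k^W\oplus C_1^W$. They lie in
$\RR(\Psi^W)$, by Lemma~\ref{L:direct}. For $w\in[o,v]$, put
\[
 \gamma_k^w=\Gamma_k^{w\vee O}h\in\RR(\Phi^w).
\]
Let $F_j^w$ and $F_j'^{\,w}$ be the values of $f_j$ and $f_j'$ at
$\gamma_2^w,\dots,\gamma_m^w$ in the ring $\RR(\Phi^w)$. All these elements
are given by lattice polynomials in $W$ or $w$, so they are isotone in this
parameter.

In particular, $\gamma_k^v\leq\Gamma_k^V$. Also
$\Gamma_k^Ve_1^v\leq\Gamma_k^VE_1^Vh=Oh=o$. So \eqref{E:compl} yields
\begin{equation}\label{E:gamma}
 \gamma_k^v=\Gamma_k^V(v\vee e_1^v).
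\end{equation}
Finally, put
\begin{equation}\label{E:z}
 z=v\wedge\bigwedge_j\bigl(F_j^vF_j'^{\,v}\vee e_1^v\bigr).
\end{equation}

We turn the computation of $z$ into a circuit by introducing one gate for
each binary join. Every element computed is then a meet of nodes and gates,
and this specifies the input sets and the output set. The gates come in two
groups.
\begin{enumerate}
\item The joins used to compute $V$, the frame $\Psi^V$, and
$\Gamma_2^V,\dots,\Gamma_m^V$ get the base $N'$.
\item The further joins used to compute $v$, the frame $\Phi^v$, the
$\gamma_k^v$ by formula \eqref{E:gamma}, the $F_j^v$ and $F_j'^{\,v}$, and
$z$ get the base $N$.
\end{enumerate}

\emph{This circuit is direct.} For the joins in $\kappa$, in the
restrictions, and in \eqref{E:gamma}, this follows from the definition of a
preframe. For the ring operations it is Lemma~\ref{L:direct}, and for
\eqref{E:z} it follows from $F_j^ve_1^v=o$. Since $\Phi$ lies in $[o,a_4]$,
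we also have
\begin{equation}\label{E:below}
 \sigma(g)\leq a_4\qquad\text{for every gate $g$ with base $N$.}
\end{equation}
We call this circuit the \emph{circuit of $\EE$}. We denote by $A(\EE)$ the
finite lattice $A(\Sigma)$ of the associated system. It is computable from
$\EE$.

\begin{lemma}\label{L:solve}
The elements $\gamma_2^z,\dots,\gamma_m^z$ solve $\EE$ in the ring
$\RR(\Phi^z)$.
\end{lemma}

\begin{proof}
Fix $j$ and omit it from the notation. By isotonicity and \eqref{E:compl},
we have $F^z=F^v(z\vee e_1^z)$ and $F'^{\,z}=F'^{\,v}(z\vee e_1^z)$. By
\eqref{E:z},
\[
 F^z\leq F^v(F^vF'^{\,v}\vee e_1^v)=F^vF'^{\,v}\leq F'^{\,v}.
\]
Hence $F^z\leq F'^{\,z}$, and equality follows by symmetry.
\end{proof}

If $\RR(\Phi^z)$ is trivial, then $z=o$. So Proposition~\ref{P:stop} and
Lemma~\ref{L:close} give:

\begin{corollary}\label{C:Mam}
If $\EE$ has no solution in a nontrivial ring, then $A(\EE)$ is
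$\bM$-amenable.
\end{corollary}

\section{Arguesian lattices}\label{S:Arg}

An Arguesian lattice is modular and satisfies Desargues' implication (see
\cite{Jo,GJL}): with $r_{ij}=(q_i\vee q_j)(Q_i\vee Q_j)$,
\[
 (q_0\vee Q_0)(q_1\vee Q_1)\leq q_2\vee Q_2
 \qquad\text{implies}\qquad r_{01}\leq r_{02}\vee r_{12}.
\]
B.~J\'onsson observed that this restricts the ways in which two geometries
can be glued along a line. The next lemma is a version of that observation
for our two frames.

\begin{lemma}\label{L:Arg}
For a star in an Arguesian lattice and any $w\in[o,v]$, we have
$\gamma_2^w=c_1^w\oplus c_1^w$.
\end{lemma}

\begin{proof}
We work in the frames $\Phi^w$ and $\Psi^{w\vee O}$ and drop the
superscripts. By \eqref{E:link} and Lemma~\ref{L:transp},
\[
 E_0=e_0\vee O,\quad E_1=e_1\vee O,\quad C_1=c_1\vee O,\quad
 e_2\leq O,\quad c_2O=o.
\]
In particular, $c_2\leq e_0\vee e_2\leq E_0$. Put
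\[
 q_0=(c_1\vee c_2)(e_1\vee e_2),\qquad q_1=(c_1\vee e_2)(e_1\vee c_2),
 \qquad q_2=c_2,
\]
and define $Q_0$, $Q_1$, $Q_2$ by the same formulas in capital letters. The
premise of Desargues' implication holds, since $c_2\vee O\geq E_0$ and so
\[
 (q_0\vee Q_0)(q_1\vee Q_1)\leq(E_1\vee E_2)(C_1\vee E_2)=E_2
 \leq E_0\vee C_2\leq c_2\vee C_2.
\]
Let $\langle x,Y\rangle$ be $\langle c_1,C_1\rangle$ or
$\langle e_1,E_1\rangle$. Since $x\vee c_2\leq E_0\vee E_1$ and $E_0Y=O$, we
get
\[
 (x\vee c_2)(Y\vee C_2)=(x\vee c_2)Y=x\vee c_2O=x.
\]
Thus $r_{02}\leq c_1$ and $r_{12}\leq e_1$. It follows that
$r_{01}\leq(q_0\vee q_1)(e_0\vee e_1)=c_1\oplus c_1$.

On the other hand, $q_0\vee e_2=e_1\vee e_2$ and $q_1\vee e_2=c_1\vee e_2$.
Hence $q_0\vee q_1\vee O\geq E_0\vee E_1\geq\Gamma_2$. Since
$O\leq\Gamma_2\leq Q_0\vee Q_1$, we obtain
\[
 \Gamma_2=O\vee\Gamma_2(q_0\vee q_1)\leq O\vee r_{01}
 \leq O\vee(c_1\oplus c_1).
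\]
Meeting with $h$ gives $\gamma_2\leq c_1\oplus c_1$, and equality follows
from \eqref{E:compl}.
\end{proof}

\begin{corollary}\label{C:Aam}
If $\EE$ contains the equation $y_2=1+1+1$, then $A(\EE)$ is $\bA$-amenable.
\end{corollary}

\begin{proof}
For a star in an Arguesian lattice, Lemmas~\ref{L:solve} and~\ref{L:Arg}
give $2=3$ in $\RR(\Phi^z)$. Hence $z=o$, and Proposition~\ref{P:stop}
applies.
\end{proof}

\section{Gluings and long adjustment sequences}\label{S:gluing}

Throughout this section, $D$ and $D'$ are division rings, and
$\beta\colon D'\to D$ is a bijection such that
\begin{equation}\label{E:beta}
 \beta(0)=0,\qquad\beta(1)=1,\qquad
 \beta(2),\dots,\beta(m)\text{ solve $\EE$ in $D$.}
\end{equation}
For $r\geq1$, put $R=D[t]/(t^r)$ and $R'=D'[t]/(t^r)$, where $t$ is central.

\subsection{The lattices $L_r$}

\begin{lemma}\label{L:iso}
There is an isomorphism $\Sub R'^2\to\Sub R^2$ that takes
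$t^iR'\times t^jR'$ to $t^iR\times t^jR$, and takes $R'(1,-\mu)$ to
$R(1,-\beta(\mu))$ for $\mu\in D'$.
\end{lemma}

\begin{proof}
The left ideals of $R$ are the $t^iR$, for $0\leq i\leq r$. The submodules
of $R^2$ with first projection $t^iR$ that meet $0\times R$ in
$0\times t^jR$ are exactly the modules
\[
 M(i,\mu,j)=R(t^i,-\mu)+R(0,t^j),\qquad
 \text{where $\mu\in R$ and $t^{r-i}\mu\in t^jR$.}
\]
Further, $M(i,\mu,j)\subseteq M(i',\mu',j')$ if{f} $i\geq i'$, $j\geq j'$,
and $\mu\equiv t^{i-i'}\mu'\pmod{t^{j'}}$. The same is true over $R'$.
Extend $\beta$ coefficientwise to a bijection $R'\to R$. It commutes with
multiplication by $t$, and it preserves and reflects congruence modulo each
$t^j$. So $M(i,\mu,j)\mapsto M(i,\beta(\mu),j)$ is the required isomorphism.
\end{proof}

Let $\eps_0,\dots,\eps_3$ and $\delta_0,\delta_1,\delta_2$ be the standard
bases of $R^4$ and $R'^3$. Lemma~\ref{L:iso} identifies the ideal of
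$\Sub R'^3$ below $R'\delta_0+R'\delta_1$ with the filter of $\Sub R^4$
above $R\eps_2+R\eps_3$. Let $L_r$ be the resulting Hall--Dilworth gluing
\cite{HD}. It is a modular lattice of finite length, and it is the union of
its ideal $\Sub R^4$ and its filter $\Sub R'^3$.

Define $\sigma\colon N\to L_r$ by the following equations in the coordinates
$x_0,x_1,\dots$. In $R'^3$, take
\begin{gather*}
 p\colon x_0=0,\qquad a_1\colon x_1=0,\qquad b_1\colon x_0+x_1=0,\\
 a_4\colon x_2=0,\qquad b_4\colon x_0+x_2=0.
\end{gather*}
In $R^4$, take
\[
 a_i\colon x_i=0,\qquad b_i\colon x_0+x_i=0\qquad(i=2,3).
\]
Then $a_4$ is identified with $R^4$. The meets of $p$, $a_1$, $b_1$ with
$a_4$ are the submodules of $R^4$ defined by the same three equations. It
follows that $\sigma$ is a star, that $o=0$ and $O=R\eps_2+R\eps_3$, and
that $\Phi$ and $\Psi$ are the standard frames of $R^4$ and $R'^3$. Hence
\[
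 V=E_0,\quad v=e_0,\quad\Gamma_k^V=R'(\delta_0-k\delta_1),\quad
 \gamma_k^v=R(\eps_0-\beta(k)\eps_1).
\]
By \eqref{E:beta}, $F_j^v=F_j'^{\,v}$ for all $j$, and therefore
\begin{equation}\label{E:out}
 z(\sigma)=e_0.
\end{equation}

Let $X$ be the set of variables of the system defining $A(\EE)$. Define
$\xi_r\colon X\to L_r$ by $\xi_r(n)=\xi_r(n^\circ)=\sigma(n)$ for nodes,
$\xi_r(g)=0$ for gates, and
\[
 \xi_r(u)=c_1,\qquad\xi_r(d)=e_0,\qquad
 \xi_r(d')=c^*,\quad\text{where }c^*=R(\eps_0-(1+t)\eps_1).
\]

\begin{lemma}\label{L:five}
The values of $\xi_r$ are obtained from five elements of $L_r$ by lattice
terms that do not depend on $r$.
\end{lemma}

\begin{proof}
Put $\eps_2'=\eps_2+(1+t)\eps_1$ and $e_2'=R\eps_2'$. The five elements are
$p$, $C_2$, and
\[
 \ell_1=R\eps_0+R\eps_1,\quad
 \ell_2=R\eps_2'+R(\eps_0-\eps_3),\quad
 \ell_3=R\eps_3+R(\eps_0-\eps_1-\eps_2').
\]
From them we obtain, in turn,
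\begin{gather*}
 e_1=p\ell_1,\quad e_2'=p\ell_2,\quad e_3=p\ell_3,\quad
 e_0=\ell_1(\ell_2\vee e_3),\quad O=pC_2,\quad e_2=O(e_1\vee e_2'),\\
 c_1=\ell_1(\ell_3\vee e_2'),\quad
 c_2=(\ell_3\vee e_1)(e_0\vee e_2),\quad c_3=\ell_2(e_0\vee e_3),\\
 c^*=\ell_1\bigl(e_2\vee(\ell_3\vee e_1)(e_0\vee e_2')\bigr).
\end{gather*}
Joining $e_0$, $e_1$, $c_1$ with $O$ gives $E_0$, $E_1$, $C_1$, and
$E_2=p(E_0\vee C_2)$. Each $\sigma(n)$ is a fixed join of members of $\Phi$
or $\Psi$, and $0=e_0e_1$.
\end{proof}

\subsection{Running the loop}

\begin{lemma}\label{L:long}
No sequence of fewer than $r$ rules closes $\xi_r$.
\end{lemma}

\begin{proof}
For $0\leq j\leq r$, let $k_j=t^{r-j}R^4$ and $K_j=t^{r-j}R'^3$; these are
the kernels of multiplication by $t^j$. In $L_r$ we have $k_j\leq K_j$. For
a node $n$, put $\sigma_j(n)=\sigma(n)\vee K_j$ if $n\in N'$, and
$\sigma_j(n)=\sigma(n)\vee k_j$ otherwise. Thus $\sigma_j(n)$ is obtained by
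reading the equation of $\sigma(n)$ modulo $t^{r-j}$. By Lemma~\ref{L:iso},
$\sigma_j$ is a star, and
\[
 \bigwedge\sigma_j[N']=K_j,\qquad\bigwedge\sigma_j[N]=k_j.
\]
Put $u_j=c_1\vee e_0k_j$. It consists of the vectors $x_0\eps_0+x_1\eps_1$
with $x_0+x_1\in t^{r-j}R$. Hence
\begin{equation}\label{E:shift}
 u_jc^*=k_{j+1}c^*\qquad(j<r).
\end{equation}

\emph{First step: an upper bound.} Let $\zeta_j$ agree with $\sigma_j$ on
the nodes, send a gate $g$ to $\bigwedge\sigma_j[B_g]$, send $u$ to $u_j$,
and agree with $\xi_r$ elsewhere. Then
$\xi_r\leq\zeta_0\leq\zeta_1\leq\cdots$, and each $\zeta_j$ satisfies
(R1)--(R4). By \eqref{E:shift}, adjusting $\zeta_j$ by (R5) gives a map
below $\zeta_{j+1}$. So $j$ adjustments of $\xi_r$, where $j<r$, produce a
map below $\zeta_j$. Its value at $p$ does not contain $e_0$.

\emph{Second step: a lower bound.} Let $\eta\geq\xi_r$ satisfy all the
rules. We show by induction that $e_0k_j\leq\eta(p)$ for $j\leq r$. The case
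$j=r$, together with the first step, proves the lemma.

The case $j=0$ is trivial. Assume that $e_0k_j\leq\eta(p)$, where $j<r$.
Then $\eta(p)\geq\sigma_j(p)$, and (R2) gives
\[
 \eta(a_i)\geq\sigma(a_i)\vee\sigma_j(p)\sigma(b_i)=\sigma_j(a_i).
\]
Likewise $\eta(b_i)\geq\sigma_j(b_i)$. So $\bigwedge\eta[N']\geq K_j$ and
$\bigwedge\eta[N]\geq k_j$.

Next we show, by induction along the circuit, that
\[
 \eta(g)\geq\sigma(g)K_j\ \text{ if }B_g=N',\qquad
 \eta(g)\geq\sigma(g)k_j\ \text{ if }B_g=N.
\]
Put $M_i=\bigwedge\sigma[S_g^i]$, and suppose that $B_g=N$. For every input
$x$ of $g$ we have $\eta(x^\circ)\geq\sigma(x)k_j$: for nodes this is clear,
and for gates it follows from the induction hypothesis and $k_j\leq K_j$. So
(R3) gives $\eta(g)\geq M_1k_j\vee M_2k_j$. By directness and
\eqref{E:below}, $\sigma(g)$ is the direct sum of the submodules $M_1$ and
$M_2$ of $R^4$. The kernel of $t^j$ on a direct sum is the sum of the
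kernels, so $M_1k_j\vee M_2k_j=\sigma(g)k_j$. If $B_g=N'$, the same argument
applies in $R'^3$, with $K_j$ in place of $k_j$.

By \eqref{E:out}, it follows that
$\bigwedge\eta[N\cup T^\circ\cup\{d\}]\geq e_0k_j$. So $\eta(u)\geq u_j$, by
(R4). Now (R5) and \eqref{E:shift} yield
$\eta(p)\geq e_1\vee k_{j+1}c^*\geq e_0k_{j+1}$.
\end{proof}

\begin{proposition}\label{P:not}
Assume \eqref{E:beta}. If a variety $\bV$ contains all the $L_r$, then
$A(\EE)\otimes\FL_{\bV}(5)$ is not a lattice.
\end{proposition}

\begin{proof}
The terms of Lemma~\ref{L:five} define a map $\xi\colon X\to\FL_{\bV}(5)$ of
which every $\xi_r$ is a homomorphic image. A sequence closing $\xi$ would
close all the $\xi_r$, contrary to Lemma~\ref{L:long}. Now apply
Lemma~\ref{L:close}.
\end{proof}

\section{Amenability and the word problem}\label{S:main}

It remains to choose the equations. The following lemma combines the idea of
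K.\,A. Miha\u{\i}lova's subgroup \cite{Mi} with the Mal'cev--Neumann
construction. The latter shows that the skew group ring of an ordered group,
acting by automorphisms on a field, embeds in a division ring
\cite[\S14]{La}.

\begin{lemma}\label{L:group}
From a finitely presented group $G$ and a word $\bw$, one can compute a
finite set of ring equations with the following properties. If $\bw=1$ in
$G$, they have no solution in a nontrivial ring. Otherwise, they have a
solution in a countable division ring of characteristic zero.
\end{lemma}

\begin{proof}
Let $F$ be the free group on the generators $x_1,\dots,x_n$ of $G$. Take
unknowns $\lambda_i$, $\rho_i$, $\lambda_i^{-1}$, $\rho_i^{-1}$, $\tau$, and
$\theta$, with equations saying that $\lambda_i^{-1}$ and $\rho_i^{-1}$ are
two-sided inverses of $\lambda_i$ and $\rho_i$. For a word $\mathbf u$, let
$\lambda(\mathbf u)$ and $\rho(\mathbf u)$ result from substituting the
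$\lambda_i$, respectively the $\rho_i$, for the $x_i$. Add the equations
\begin{gather*}
 \lambda_i\rho_j=\rho_j\lambda_i,\qquad
 \lambda_i\rho_i\tau=\tau\lambda_i\rho_i,\qquad
 \lambda(\mathbf r)\tau=\tau\lambda(\mathbf r),\\
 \theta\lambda(\bw)\tau=\theta\tau\lambda(\bw)+1,
\end{gather*}
where $\mathbf r$ ranges over the defining relators of $G$.

In any solution, $\lambda(\mathbf u\mathbf r\mathbf u^{-1})$ is the
conjugate of $\lambda(\mathbf r)$ by $\lambda(\mathbf u)\rho(\mathbf u)$, so
it commutes with $\tau$. If $\bw=1$ in $G$, then $\lambda(\bw)$ commutes
with $\tau$, and the last equation gives $0=1$.

Now let $\bw\neq1$. The group $F\times F$ is orderable. It acts on the
rational function field $\mathbb Q(\tau_g\mid g\in G)$, the pair
$\langle\mathbf u,\mathbf v\rangle$ sending $\tau_g$ to
$\tau_{\mathbf ug\mathbf v^{-1}}$. Embed the skew group ring in a division
ring, and put $\lambda_i=\langle x_i,1\rangle$,
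$\rho_i=\langle1,x_i\rangle$, and $\tau=\tau_1$. All the equations not
involving $\theta$ hold. Moreover,
\[
 \lambda(\bw)\tau-\tau\lambda(\bw)=(\tau_{\bw}-\tau_1)\lambda(\bw)\neq0,
\]
so we can take for $\theta$ the inverse of this element. The division
subring generated by the solution is countable.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
There is an algorithm that assigns to each finitely presented group $G$ and
each word $\bw$ a finite $\bA$-amenable lattice $A$ with the following
property. For every variety $\bV\subseteq\bM$ that contains all modular
lattices of finite length, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\bw=1$ in $G$.
\item[(ii)] $A$ is $\bM$-amenable.
\item[(iii)] $A$ is $\bV$-amenable.
\item[(iv)] $A\otimes\FL_{\bV}(5)$ is a lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the unknowns of Lemma~\ref{L:group} from $1$ to $l$, and put
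$m=2l+2$. In the equations of that lemma, replace the $i$-th unknown by
$y_{2i+1}+y_{2i+2}$. Add the equation $y_2=1+1+1$, call the result $\EE$,
and put $A=A(\EE)$. By Corollary~\ref{C:Aam}, $A$ is $\bA$-amenable.

(i) \emph{implies} (ii), by Corollary~\ref{C:Mam}. It is trivial that (ii)
implies (iii) and that (iii) implies (iv).

(iv) \emph{implies} (i). Let $\bw\neq1$, and let $s_1,\dots,s_l$ be a
solution in a division ring $D$ as in Lemma~\ref{L:group}. Put $g_2=3$. For
$i=1,\dots,l$ in turn, choose $g_{2i+1}$ and $g_{2i+2}$ in $D$ with sum
$s_i$, in such a way that $0,1,g_2,\dots,g_{2i+2}$ are distinct. This is
possible because $D$ has characteristic zero and only finitely many values
of $g_{2i+1}$ are excluded. As $D$ is countably infinite, there is a
bijection $\beta\colon\mathbb Q\to D$ that fixes $0$ and $1$ and sends $k$
to $g_k$ for $2\leq k\leq m$. It satisfies \eqref{E:beta}, so (iv) fails by
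Proposition~\ref{P:not}.
\end{proof}

The halting problem is many-one reducible to the word problem for finitely
presented groups (Novikov and Boone; see \cite[Chapter~12]{Ro}). Together
with Corollary~\ref{C:re}, this answers Problem~3 of \cite{GW}:

\begin{corollary}\label{C:undec}
The class of finite $\bM$-amenable lattices is $\Sigma^0_1$-complete; in
particular, it is undecidable. For each $n\geq5$, it is undecidable whether
$A\otimes\FL_{\bM}(n)$ is a lattice, for a given finite lattice $A$.
\end{corollary}

For the second assertion, note that if $A\otimes\FL_{\bM}(n)$ is a lattice,
then so is $A\otimes\FL_{\bM}(5)$, by Lemma~\ref{L:close}. Taking $\bw\neq1$
in Theorem~\ref{T:main}, we answer Problem~4 of \cite{GW}:

\begin{corollary}\label{C:MA}
There is a finite lattice that is $\bA$-amenable but not $\bM$-amenable.
\end{corollary}

No group is needed for this corollary. It suffices to take $A(\EE)$ for the
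single equation $y_2=1+1+1$, with $D=D'=\mathbb Q$ and $\beta$ the
transposition of $2$ and $3$.

Amenability also distinguishes varieties within $\bA$. For a set $\Pi$ of
primes, let $\bV_\Pi$ be the variety generated by the subspace lattices of
the finite-dimensional vector spaces over the prime fields with
characteristic in $\Pi$.

\begin{theorem}\label{T:char}
For every prime $q$, one can construct a finite lattice $A_q$ such that, for
every set $\Pi$ of primes, $A_q$ is $\bV_\Pi$-amenable if{f} $q\notin\Pi$.
Hence the classes of finite $\bV_\Pi$-amenable lattices are pairwise
distinct, and such a class is undecidable whenever $\Pi$ is.
\end{theorem}

\begin{proof}
Let $A_q=A(\EE)$, where $\EE$ consists of the equation $1+\dots+1=0$, with
$q$ summands.

Let $q\notin\Pi$, and consider a star in one of the generating lattices of
$\bV_\Pi$. The ring $\RR(\Phi^z)$ is an algebra over a field in which $q$ is
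invertible, and it satisfies $q=0$ by Lemma~\ref{L:solve}. So it is trivial,
and the circuit vanishes. Thus the sequence of Proposition~\ref{P:stop}
closes all maps into the generating lattices. This is expressed by
identities, so it holds throughout $\bV_\Pi$, and $A_q$ is
$\bV_\Pi$-amenable.

Let $q\in\Pi$. Take $D=D'=\mathbb F_q$ and let $\beta$ be the identity. Then
$L_r$ is isomorphic to the sublattice of $\Sub R^5$ formed by the submodules
that lie in $R^4$ or contain $R\eps_2+R\eps_3$. So $L_r\in\bV_\Pi$, and
Proposition~\ref{P:not} applies.
\end{proof}

\section{Discussion}\label{S:discussion}

Amenability of finite lattices is trivially decidable for the variety of
distributive lattices, and it is decidable for $\mathbf L$ by \cite{GW}. By
Theorem~\ref{T:main}, it is undecidable for $\bM$, which lies between them.
The proof relies on gluings that do not respect addition, and these are not
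Arguesian. In Theorem~\ref{T:char}, on the other hand, the undecidability
comes from the definition of the variety. So neither theorem settles the
following question.

\begin{problem}
Is $\bA$-amenability of finite lattices decidable? Is
$\bV_{\{q\}}$-amenability decidable, for a prime $q$?
\end{problem}

Since $\FL_{\bM}(3)$ is finite, $A\otimes\FL_{\bM}(n)$ is a lattice for all
finite $A$ and all $n\leq3$. Corollary~\ref{C:undec} therefore leaves
exactly one value of $n$ open.

\begin{problem}
Is it decidable whether $A\otimes\FL_{\bM}(4)$ is a lattice, for a given
finite lattice $A$?
\end{problem}

Herrmann \cite{He83} proved that $\FL_{\bM}(4)$ has an unsolvable word
problem. His models are of a different kind from ours, and we do not know
whether a direct circuit can make use of them.

\begin{thebibliography}{99}

\bibitem{Ar}
B.~Artmann, \emph{On coordinates in modular lattices with a homogeneous
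basis}, Illinois J. Math. \textbf{12} (1968), 626--648.

\bibitem{Fr}
R.~Freese, \emph{Free modular lattices}, Trans. Amer. Math. Soc.
\textbf{261} (1980), 81--91.

\bibitem{GJL}
G.~Gr\"atzer, B.~J\'onsson, and H.~Lakser, \emph{The amalgamation property
in equational classes of modular lattices}, Pacific J. Math. \textbf{45}
(1973), 507--524.

\bibitem{GW}
G.~Gr\"atzer and F.~Wehrung, \emph{Tensor products and transferability of
semilattices}, Canad. J. Math. \textbf{51} (1999), 792--815;
arXiv:math/0501419.

\bibitem{GWM3}
G.~Gr\"atzer and F.~Wehrung, \emph{The $M_3[D]$ construction and
$n$-modularity}, Algebra Universalis \textbf{41} (1999), 87--114;
arXiv:math/0501430.

\bibitem{HD}
M.~Hall and R.\,P. Dilworth, \emph{The imbedding problem for modular
lattices}, Ann. of Math. (2) \textbf{45} (1944), 450--456.

\bibitem{He83}
C.~Herrmann, \emph{On the word problem for the modular lattice with four
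free generators}, Math. Ann. \textbf{265} (1983), 513--527.

\bibitem{He24}
C.~Herrmann, \emph{On the equational theory of finite modular lattices},
arXiv:2406.04237.

\bibitem{Jo}
B.~J\'onsson, \emph{Modular lattices and Desargues' theorem}, Math. Scand.
\textbf{2} (1954), 295--314.

\bibitem{La}
T.\,Y. Lam, \emph{A First Course in Noncommutative Rings}, second edition,
Springer, New York, 2001.

\bibitem{Mi}
K.\,A. Miha\u{\i}lova, \emph{The occurrence problem for direct products of
groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958), 1103--1105.

\bibitem{vN}
J.~von Neumann, \emph{Continuous Geometry}, Princeton University Press,
Princeton, 1960.

\bibitem{Qu}
R.\,W. Quackenbush, \emph{Nonmodular varieties of semimodular lattices with
a spanning $M_3$}, Discrete Math. \textbf{53} (1985), 193--205.

\bibitem{Ro}
J.\,J. Rotman, \emph{An Introduction to the Theory of Groups}, fourth
edition, Springer, New York, 1995.

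\bibitem{We}
F.~Wehrung, \emph{Solutions to five problems on tensor products of lattices
and related matters}, Algebra Universalis \textbf{47} (2002), 479--493;
arXiv:math/0501371.

\end{thebibliography}

\end{document}
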